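\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Ga}{\mathbb G_{\rm a}}
\newcommand{\Gm}{\mathbb G_{\rm m}}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
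\newcommand{\cG}{\mathcal G}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Rigid varieties over arbitrary fields]{Automorphism groups of rigid affine varieties: arbitrary ground fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic zero, $\Aut^\circ(Y)$ is known to be a torus whenever the affine variety $Y$ has no $\Ga$-action. We study an arbitrary field $k$, excluding only the actions defined over $k$. For any affine surface $Y$ we prove that $\Aut^\circ(Y)$ is an algebraic group exactly when there is no such action. We give a criterion in terms of the boundary divisor and describe the resulting groups. In every dimension we characterize the absence of $\Ga$-actions by a valuative criterion. This absence forces $\Aut^\circ(Y)$ to be algebraic in all dimensions if and only if $k$ is algebraically closed. If $k$ has a finite extension of even degree, it does so precisely in dimensions at most two.
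\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an arbitrary field. A \emph{variety} is a geometrically integral separated $k$-scheme of finite type. An affine variety $Y$ is \emph{rigid} if it carries no nontrivial action of the additive group $\Ga$ defined over $k$. We consider families of automorphisms of $Y$ that are parametrized by smooth varieties and pass through the identity at a $k$-point. The identity component $\Aut^\circ(Y)$ is said to be \emph{algebraic} if a single algebraic $k$-group contains all these families, see Definition~\ref{def:family}. Our subject is the range of validity of the following statement.

\begin{conjecture}\label{conj}
If $Y$ is a rigid affine variety over $k$, then $\Aut^\circ(Y)$ is algebraic.
\end{conjecture}

Perepechko and Zaidenberg \cite{PZ} stated this conjecture for algebraically closed fields of characteristic zero, where the group in question must be a torus. They proved it for normal surfaces, together with a criterion in terms of the dual graph of the boundary \cite[Theorem 1.0.3]{PZ}. Over the same fields, Beldiev and Perepechko \cite{BP} treated non-normal surfaces, and Perepechko \cite{Pe} settled all dimensions. These results do not apply to a variety that acquires a $\Ga$-action after a field extension, such as the real sphere. Anisotropic affine quadrics were studied by Totaro \cite{To}; see also \cite[Section 1]{DK} for affine rulings over non-closed fields.

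We first extend both parts of the theorem of \cite{PZ} to all fields and all affine surfaces.

\begin{theorem}\label{thm:surfaces}
Let $Y$ be an affine surface over $k$, not necessarily normal.
\begin{enumerate}
\item[(a)] $\Aut^\circ(Y)$ is algebraic if and only if $Y$ is rigid.
\item[(b)] Let $(X,D)$ be a weakly minimal completion of $Y$. Then $\Aut^\circ(Y)$ is algebraic if and only if all weights in the twigs of $D$ are $\le -2$. In this case every automorphism of $Y$ is composed of inner blowups and inner blowdowns.
\item[(c)] If $Y$ is rigid, then one of the following holds.
\begin{itemize}
\item $\Aut^\circ(Y)$ is nilpotent, with a maximal torus of dimension $\le 2$. It coincides with this torus if $k$ is perfect.
\item $\Aut^\circ(Y)$ is isomorphic to $\PGL_1(Q)$ or to $\PGL_1(Q)\times\Gm$, where $Q$ is a quaternion division algebra over $k$.
\end{itemize}
\end{enumerate}
\end{theorem}

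Twigs are the analog over $k$ of the extremal linear segments of \cite{PZ}. The terms in (b) are explained in Definitions~\ref{def:completion} and~\ref{def:twig}. By (c), a rigid surface over a perfect field has $\dim\Aut^\circ(Y)\le4$. Over an imperfect field this dimension is unbounded, see Example~\ref{exa:wound}.

In arbitrary dimension, rigidity is equivalent to a valuative property of the automorphism group. For a commutative $k$-algebra $R$ let $\cG(R)$ be the group of $R$-algebra automorphisms of $\cO(Y)\otimes R$.

\begin{theorem}\label{thm:loops}
Let $Y$ be an affine variety over $k$.
\begin{enumerate}
\item[(a)] $Y$ is rigid if and only if every element of $\cG(k((t)))$ has the form $u(t)\mu(t)$, where $u\in\cG(k[[t]])$ and $\mu$ is a possibly trivial $\Gm$-action on $Y$.
\item[(b)] If $Y$ is rigid, then its $\Gm$-actions generate a split torus $S$ of rank $\le\dim Y$. This torus contains every family parametrized by a curve whose points at infinity are all $k$-rational.
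\end{enumerate}
\end{theorem}

For algebraically closed $k$ of characteristic zero, part (b) is the theorem of \cite{Pe} on rigid varieties. Part (a) yields an analog of the Bruhat--Tits--Rousseau compactness theorem for anisotropic reductive groups, cf.~\cite{Pr}.

\begin{corollary}\label{cor:compact}
Let $k$ be a local field of characteristic zero. An affine variety $Y$ has no nontrivial action of $\Ga$ or $\Gm$ if and only if, for every $d$, its $k$-automorphisms of degree $\le d$ form a compact set.
\end{corollary}

Nevertheless, Conjecture~\ref{conj} fails over every field that is not algebraically closed.

\begin{theorem}\label{thm:counter}
Assume that $k$ is not algebraically closed, and let $\ell$ be the least prime dividing the degree of a finite extension of $k$. For every $n\ge\ell+1$ there is a rigid normal affine variety $Y$ of dimension $n$ over $k$ such that $\Aut^\circ(Y)$ is not algebraic. One can choose $Y$ smooth and rational if $\ell=2$ or $n\ge\ell^2$.
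\end{theorem}

\begin{corollary}\label{cor:range}\
\begin{enumerate}
\item[(a)] Conjecture~\ref{conj} holds over $k$ in all dimensions if and only if $k$ is algebraically closed.
\item[(b)] If $k$ has a finite extension of even degree, then it holds over $k$ in dimension $n$ if and only if $n\le2$.
\end{enumerate}
\end{corollary}

Part (b) covers all finitely generated fields and all local fields other than $\mathbb C$. The only cases that we leave undecided are the dimensions $3\le n\le\ell$ over fields for which $\ell$ is odd.

Section~\ref{sec:families} contains preliminaries. Sections~\ref{sec:completions} and~\ref{sec:actions} concern surfaces. Sections~\ref{sec:loops} and~\ref{sec:division} provide the tools for higher dimensions, and the proofs are completed in Section~\ref{sec:main}. The principal steps and their origins are as follows.
\begin{itemize}
\item For surfaces we follow the plan of \cite{PZ}, which has its roots in \cite{DG}: either a twig produces an affine ruling, or all automorphisms are inner. Proposition~\ref{prop:inner} isolates the relevant idea of the Graph Lemma of \cite{PZ} in a form valid over any field. The conductor curve is added to the boundary as in \cite{BP}.
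\item We apply this dichotomy over the function field of the base of a family. Since the base has a smooth $k$-point, no new twig appears.
\item As in \cite{Pe}, we expand a curve of automorphisms at its points at infinity and remove the poles by means of a torus. We replace the logarithmic derivative used there by the cocycle $g(t)^{-1}g(\lambda t)$, whose limits are subgroups in the manner of Peterzil and Steinhorn \cite{PS}.
\item The counterexamples come from the units of a division algebra over $k(x)$. They are modeled on the polynomial loop groups of compact Lie groups.
\end{itemize}

\section{Families of automorphisms}\label{sec:families}

Throughout, $Y=\Spec A$ is an affine variety, and $k_s\subset\bar k$ are a separable and an algebraic closure of $k$. Unmarked tensor products are taken over $k$. We fix generators $a_1,\dots,a_r$ of $A$. An automorphism $g$ has \emph{degree} $\le d$ if all the $g^{\pm1}(a_i)$ are polynomials of degree $\le d$ in these generators. Such automorphisms form a subfunctor $\cG_d\subset\cG$, which is an affine scheme of finite type.

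\begin{definition}\label{def:family}
A \emph{family} is an element $g\in\cG(\cO(V))$ with $g(o)=1$, where $V$ is a smooth affine variety and $o\in V(k)$. We say that $\Aut^\circ(Y)$ is \emph{algebraic} if there is a smooth connected affine $k$-group $G$ which is a subgroup functor of $\cG$ and contains every family. Such a group is unique, since its action is itself a family. We then write $G=\Aut^\circ(Y)$.
\end{definition}

\begin{remark}
In the setting of \cite{PZ} this is the usual notion, because a connected ind-group is curve-connected \cite[Proposition 2.2.1]{FK}. Over any field, $G$ controls the group $\cG(k)$ of $k$-automorphisms. Indeed, an irreducible component $W$ of the Zariski closure of a subset of $\cG_d(k)$ is a variety with a smooth $k$-point $g$, so an open part of $g^{-1}W$ is a family. By Noetherian induction, $\cG_d(k)$ lies in finitely many cosets of $G(k)$. In particular, $G(k)$ has countable index in $\cG(k)$.
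\end{remark}

Call a subspace $M\subset A$ \emph{stable} if $g(M)\subset M\otimes\cO(V)$ for every family $g$.

\begin{lemma}\label{lem:bounded}
If $A$ is generated by a finite-dimensional stable subspace, then $\Aut^\circ(Y)$ is algebraic. Conversely, if $\Aut^\circ(Y)$ is algebraic, then every finite subset of $A$ lies in a finite-dimensional stable subspace.
\end{lemma}

\begin{proof}
Let $M$ be such a generating subspace. The stabilizer $H\subset\GL(M)$ of the kernel of $\operatorname{Sym}M\to A$ is a closed subgroup scheme. It is a subgroup functor of $\cG$ containing all families. By \cite[Lemma C.4.1]{CGP}, $H$ has a smooth closed subgroup with the same points over all separable extensions of $k$. Every family factors through the identity component of this subgroup. The converse is the local finiteness of the $G$-module $A$.
\end{proof}

We write a $\Ga$-action as $\varphi(a)=\sum_i\delta_i(a)s^i\in A[s]$, and denote its ring of invariants by $A^\varphi$. This ring contains the units of $A$. For nontrivial $\varphi$ we use the following facts, valid over any field, see \cite[Section 2]{Cr}.
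\begin{enumerate}
\item[(A1)] If $\varphi(u)$ has the least possible positive degree in $s$ and $c$ is its leading coefficient, then $c\in A^\varphi$, and $A[c^{-1}]$ is the polynomial ring $A^\varphi[c^{-1}][u]$.
\item[(A2)] If $A$ is $\mathbb Z$-graded, then $A$ also has a nontrivial $\Ga$-action all of whose operators $\delta_i$ are homogeneous.
\end{enumerate}

\begin{lemma}\label{lem:replicas}
If $\dim Y\ge2$ and $\Aut^\circ(Y)$ is algebraic, then $Y$ is rigid.
\end{lemma}

\begin{proof}
Let $\varphi$ be a $\Ga$-action with $\delta_j(a)\ne0$ for some $a\in A$ and $j>0$. By (A1) there is a transcendental $f\in A^\varphi$. Replacing $s$ by $f^ns$ gives another action. Hence a stable subspace containing $a$ contains the linearly independent elements $\delta_j(a)f^{nj}$, $n\ge0$. This contradicts Lemma~\ref{lem:bounded}.
\end{proof}

\section{Completions and inner transformations}\label{sec:completions}

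In this section and the next one, $Y$ is a surface. Let $\hat Y=\Spec\hat A$ be its normalization and $\fc=\{a\in\hat A\mid a\hat A\subset A\}$ the conductor.

\subsection{Completions}

\begin{definition}\label{def:completion}
Let $\hat Y\hookrightarrow X$ be an open embedding in a normal projective surface. Let $D=X\setminus\hat Y$, and let $Z$ be the closure of the one-dimensional part of the zero set of $\fc$. Both are regarded as reduced divisors. We call $(X,D)$ a \emph{completion} of $Y$ if, at each closed point of $D$, the surface $X$ is regular and the components of $D+Z$ through this point are cut out by distinct members of a regular system of parameters.

A \emph{node} is a point of $D$ lying on two components of $D+Z$. The blowup of a closed point of $D$, and the inverse blowdown, are \emph{inner} if this point is a node, and \emph{outer} otherwise. For a component $C$ of $D$ we put $k_C=H^0(C,\cO_C)$. Its \emph{weight} $w(C)=C^2/[k_C:k]$ is the degree of $\cO_C(C)$ over $k_C$.
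\end{definition}

The following facts hold over any field; see \cite{Li} and \cite{St} for the first three.
\begin{enumerate}
\item[(C1)] Completions exist. One is obtained from a normal projective closure of $\hat Y$ by normalized blowups with centers in the boundary.
\item[(C2)] The blowup of a closed point $P\in D$ is a completion, with exceptional curve $\PP^1_{k(P)}$ of weight $-1$. The birational map between two completions becomes a morphism after finitely many blowups of base points. A morphism of completions is a composition of blowups.
\item[(C3)] A component $C\cong\PP^1_{k_C}$ of weight $-1$ is the exceptional curve of the blowup of a regular point on a projective surface.
\item[(C4)] $D$ is the support of an effective ample divisor. In particular, $D$ is connected.
\end{enumerate}
As for (C4), it holds for the normalization of the closure of $\hat Y\subset\A^N$ in $\PP^N$. It is preserved by normalized blowups with centers in the boundary, and by blowdowns in view of the Nakai--Moishezon criterion. So it holds for all completions by (C1) and (C2).

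An automorphism of $Y$ lifts to $\hat Y$ and preserves $\fc$. Composing it with the embedding $\hat Y\hookrightarrow X$ gives a completion with the same $X$, $D$ and $Z$. If $F/k$ is separable algebraic or is the function field of a variety, then $(X_F,D_F)$ is a completion of $Y_F$. Indeed, such a base change preserves normality and regularity and commutes with the conductor.

\subsection{Twigs}

\begin{definition}\label{def:twig}
A component $C$ of $D$ is \emph{linear} if $C\cong\PP^1_{k_C}$ and $C$ carries at most two nodes, all of them $k_C$-rational. It is a \emph{tip} if, moreover, it carries at most one node. A \emph{twig} is a sequence $C_1,\dots,C_m$ of distinct linear components such that $C_1$ is a tip and $C_i$ meets $C_{i+1}$ for $i<m$.

A completion is \emph{weakly minimal} if no twig has a component of weight $-1$. It is \emph{admissible} if all components of all twigs have weight $\le-2$.
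\end{definition}

The nodes of a twig identify all the fields $k_{C_i}$. Apart from the points $C_i\cap C_{i+1}$, a twig carries at most one node. This \emph{end node} lies on $C_m$ and on no other $C_i$.

\begin{remark}
Take a minimal NC-completion in the setting of \cite{PZ}, and blow up the self-intersection points of the boundary components. The result is a weakly minimal completion whose maximal twigs are the original extremal linear segments. So Theorem~\ref{thm:surfaces} contains \cite[Theorem 1.0.3]{PZ}.
\end{remark}

\begin{lemma}\label{lem:contract}
Contracting a component of weight $-1$ of a twig yields a completion. Hence weakly minimal completions exist.
\end{lemma}

\begin{proof}
Such a component $C$ meets $D-C$ by (C4), and contracts to a regular point $P$ by (C3). The nodes on $C$ are $k_C$-rational, are at most two in number, and lie on distinct components of $D+Z-C$. Therefore the images of these components have multiplicity one at $P$ and distinct tangents.
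\end{proof}

\begin{lemma}\label{lem:image}
Let $\sigma$ be a blowdown between two completions, and let $E$ be a component of a twig that is not contracted by $\sigma$. Then $\sigma(E)$ belongs to a twig and $w(\sigma(E))\ge w(E)$.
\end{lemma}

\begin{proof}
Each non-contracted component $C$ is mapped isomorphically, its weight does not decrease, and the nodes on $\sigma(C)$ are images of nodes on $C$. So linear components stay linear and tips stay tips. Take a twig $C_1,\dots,C_m=E$. If no $C_i$ is contracted, we are done. If $C_i$ is contracted with $i>1$, then $\sigma(C_{i-1})$ meets $\sigma(C_{i+1})$. If $C_1$ is contracted, then $\sigma(C_1)$ is not a node, so $\sigma(C_2)$ is a tip. In each case the remaining curves form a twig.
\end{proof}

\subsection{Inner transformations}

\begin{proposition}\label{prop:inner}
Let $(X,D)$ and $(X',D')$ be completions of $Y$. Let $p\colon W\to X$ be obtained by successively blowing up the base points of $X\dashrightarrow X'$, and let $q\colon W\to X'$ be the resulting morphism. If $(X',D')$ is admissible, then all blowups in $p$ are inner. If both completions are admissible, then so are all blowups in $q$.
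\end{proposition}

\begin{proof}
Suppose that $p$ contains an outer blowup, and let $P$ be the center of the last one. Its exceptional curve is a tip. All later blowups are inner, so the preimage of $P$ in $W$ is a twig. Let $E$ be the component of this twig that was created last. No later center lies on $E$, hence $w(E)=-1$. The morphism $q$ does not contract $E$, since otherwise the center that produced $E$ would not have been a base point. By (C2) and Lemma~\ref{lem:image}, $q(E)$ belongs to a twig of $D'$ and has weight $\ge-1$. This contradicts admissibility.

The surface $W$ is the minimal common resolution of the two completions. So the second assertion follows by symmetry.
\end{proof}

\begin{proposition}\label{prop:algebraic}
If $Y$ has an admissible completion $(X,D)$, then $\Aut^\circ(Y)$ is algebraic, and its action on $\hat Y$ extends to $X$.
\end{proposition}

\begin{proof}
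Let $g$ be a family with base $(V,o)$. Put $R=\cO(V)$ and $F=k(V)$. The normalization of $A\otimes R$ is $\hat A\otimes R$, so $g$ acts on the latter ring.

We claim that $(X_F,D_F)$ is admissible. The extension $F/k$ is regular. Hence the components and the nodes of $D_F+Z_F$ are exactly the base changes of those of $D+Z$. The weights and the degrees of the nodes over the fields $k_C$ do not change. Suppose that $C_F$ is a projective line over $k_C\otimes F$. Then $C$ is a smooth conic over $k_C$ that receives a rational map from $V_{k_C}$. By the Lang--Nishimura lemma \cite[Theorem 3.6.11]{Po}, a proper variety that receives a rational map from a variety with a smooth rational point has a rational point. So $C\cong\PP^1_{k_C}$. Thus all twigs of $D_F$ come from twigs of $D$, which proves the claim.

By Proposition~\ref{prop:inner}, the birational self-map of $X_F$ with comorphism $g$ is resolved by inner blowups. At each step all nodes are base changes of nodes over $k$. Hence this resolution is a morphism $q\colon W_F\to X_F$, where $W$ is a completion of $Y$ over $k$.

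Let $H$ be an effective divisor supported on $D$. Then $q^*H_F=H'_F$ for a divisor $H'$ supported on the boundary of $W$. The finite-dimensional subspaces $M=H^0(X,H)$ and $M'=H^0(W,H')$ of $\hat A$ satisfy $g(M\otimes F)=M'\otimes F$. Therefore $\dim M=\dim M'$ and
\[
g(M)\subset(M'\otimes F)\cap(\hat A\otimes R)=M'\otimes R.
\]
Evaluation at $o$ gives $M\subset M'$, so $M=M'$.

Thus every family preserves every space $H^0(X,H)$. For large $H$ the stable subspace $A\cap H^0(X,H)$ generates $A$, and Lemma~\ref{lem:bounded} applies. For ample $H$ we obtain an action of $\Aut^\circ(Y)$ on $X=\Proj\bigoplus_n H^0(X,nH)$.
\end{proof}

\section{\texorpdfstring{$\Ga$}{Ga}-actions and twigs}\label{sec:actions}

\begin{lemma}\label{lem:zero-tip}
If a twig of some completion has a component of weight $\ge0$, then $Y$ has a completion with a tip of weight $0$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_m$ be a twig with $w(C_m)\ge0$. We use induction on $m$. Blow up the end node or, if there is none, a $k_{C_m}$-point of $C_m$ that is not a node. This lowers $w(C_m)$ by one, and the exceptional curve extends the twig. If $m=1$, repeat this operation on $C_1$ until $w(C_1)=0$.

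If $m>1$, repeat it on $C_1,\dots,C_m$ until $w(C_m)=-1$, and let $E$ be the last exceptional curve. Contracting $C_m$ gives a twig $C_1,\dots,C_{m-1},E$ with $w(E)=0$, in which $w(C_{m-1})$ has grown by one. After finitely many such steps $w(C_{m-1})\ge0$, and the induction hypothesis applies.
\end{proof}

\begin{proposition}\label{prop:ruling}
If a completion $(X,D)$ has a tip $C$ of weight $0$, then $Y$ is not rigid. Moreover, $C$ meets exactly one other component of $D$, and the function field of that component embeds in $k(Y)$ over $k$.
\end{proposition}

\begin{proof}
Put $e=[k_C:k]$. Since $\cO_C(C)\cong\cO_C$, there are exact sequences
\[
0\to\cO_X((n-1)C)\to\cO_X(nC)\to\cO_C\to0.
\]
As $H^1(C,\cO_C)=0$, the maps $H^1(X,(n-1)C)\to H^1(X,nC)$ are surjective, hence bijective for large $n$. For such $n$ the section $1$ of $\cO_C$ lifts to some $f\in H^0(X,nC)\subset\hat A$. This function defines a flat morphism $X\to\PP^1$ whose fiber over $\infty$ is $nC$.

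The generic fiber $\Phi$ is a regular integral projective curve over $k(f)$, with $\chi(\cO_\Phi)=\chi(\cO_{nC})=ne$. It meets $D$, because $\Phi\setminus D$ is affine. Let $K=H^0(\Phi,\cO_\Phi)\subset k(Y)$. Taking degrees over $k(f)$, we get
\[
ne=\chi(\cO_\Phi)\le[K:k(f)]\le\deg D|_\Phi\le\deg(D+Z)|_\Phi=(D+Z-C)\cdot nC\le ne,
\]
where the last inequality holds because $C$ is a tip. So equality holds throughout. It follows that $H^1(\Phi,\cO_\Phi)=0$, that $D|_\Phi$ is a single $K$-point, and that $Z$ misses $\Phi$. This $K$-point is the generic point of the unique component of $D-C$ meeting $C$, which proves the second assertion. Also $\Phi\cong\PP^1_K$ and
\[
\hat A\otimes_{k[f]}k(f)=K[u].
\]

The zero set of $\fc$ misses $\Phi$, so there is a nonzero $c\in\fc\cap k[f]$. Let $\delta_i$ be the Hasse derivatives of $K[u]$ with respect to $u$. Choose a nonzero $h\in k[f]$ such that $h\delta_i(a_j)\in c\hat A$ for all $i\ge1$ and all generators $a_j$ of $A$. The $\Ga$-action $u\mapsto u+hs$ sends $a_j$ to $\sum_i\delta_i(a_j)h^is^i$. Since $c\hat A\subset A$, it restricts to an action on $A$. This action is nontrivial because $A$ generates $k(Y)$.
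\end{proof}

\section{Laurent series of automorphisms}\label{sec:loops}

Here $Y$ has arbitrary dimension. We regard a $\Gm$-action $\mu$ as an element $\mu(t)$ of $\cG(k[t^{\pm1}])$.

\begin{lemma}\label{lem:leading}
Let $h(t,z)\in\cG(k[[t,z]][t^{-1}])$ satisfy $h(t,0)=1$ and $h\notin\cG(k[[t,z]])$. Then there are integers $d,e>0$ and a nonconstant $\varphi(s)\in\cG(k[s])$ with the following property. For any $k$-algebra $R$, any $v\in1+\tau R[[\tau]]$ and any $w\in R[[\tau]]$, the element $h(\tau^dv,\tau^ew)$ lies in $\cG(R[[\tau]])$ and is congruent to $\varphi(w(0))$ modulo $\tau$.
\end{lemma}

\begin{proof}
Let $I$ be the set of pairs $(i,j)$ such that $t^iz^j$ occurs in one of the series $h^{\pm1}(a_\nu)$. On $I$ the index $i$ is bounded below, takes some negative value, and vanishes whenever $j=0$. Hence the ratios $-i/j$ with $j>0$ attain a positive maximum $e/d$. So $di+ej\ge0$ on $I$, with equality for some pair with $j>0$.

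The substitution turns $t^iz^j$ into $\tau^{di+ej}v^iw^j$. Therefore $h^{\pm1}(\tau^dv,\tau^ew)$ have no pole in $\tau$. Modulo $\tau$ only the monomials with $di+ej=0$ survive, and they become $w(0)^j$. Let $\varphi(s)$ be the reduction of $h(\tau^d,\tau^es)$. At least one of $\varphi^{\pm1}$ involves a positive power of $s$, so $\varphi$ is nonconstant.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $Y$ be rigid.
\begin{enumerate}
\item[(a)] For every $g\in\cG(k((t)))$ we have $g(t)^{-1}g(\lambda t)\in\cG(k[\lambda^{\pm1}][[t]])$.
\item[(b)] $\cG(k[s])=\cG(k)$.
\item[(c)] Every $h\in\cG(k[[t,z]])$ with $h(0,0)=1$ commutes with every $\Gm$-action.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The element $c(t,\lambda)=g(t)^{-1}g(\lambda t)$ satisfies
\begin{equation}\label{eq:cocycle}
c(t,\lambda\lambda')=c(t,\lambda)\,c(\lambda t,\lambda').
\end{equation}
If the assertion fails, then Lemma~\ref{lem:leading} applies to $h(t,z)=c(t,1+z)$. Substitute $t=\tau^d$, $\lambda=1+\tau^es$ and $\lambda'=1+\tau^es'$ in \eqref{eq:cocycle}. Since $\lambda\lambda'=1+\tau^e(s+s'+\tau^ess')$, reduction modulo $\tau$ gives $\varphi(s+s')=\varphi(s)\varphi(s')$. So $\varphi$ is a nontrivial $\Ga$-action, a contradiction.

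(b) Let $g\in\cG(k[s])$. By (a) applied to $g(1/t)$, the element $g(s)^{-1}g(\lambda s)$ of $\cG(k[s,\lambda])$ involves no positive power of $s$. So it equals its value $1$ at $s=0$. Putting $\lambda=0$ we get $g(s)=g(0)$.

(c) Let $\mu$ be a $\Gm$-action, and assume first that $h=h(z)$. The element $\mu(t)h(z)\mu(t)^{-1}$ of $\cG(k[[z]][t^{\pm1}])$ involves no negative power of $t$, by Lemma~\ref{lem:leading} and (b). Replacing $\mu$ by $\mu^{-1}$, we see that it involves no positive power either. Hence it equals $h(z)$.

In general, the commutation of $h$ with $\mu$ amounts to the vanishing of certain series in $k[[t,z]]$. By the first case they vanish under all substitutions $t=z^N$, $N\ge1$. So they are zero.
\end{proof}

\begin{proposition}\label{prop:decomposition}
If $Y$ is rigid, then every $g\in\cG(k((t)))$ equals $u(t)\mu(t)$ for some $u\in\cG(k[[t]])$ and some $\Gm$-action $\mu$.
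\end{proposition}

\begin{proof}
With $c$ as above, put $\mu(\lambda)=c(0,\lambda)$. By \eqref{eq:cocycle} this is a $\Gm$-action. It commutes with $c$ by Lemma~\ref{lem:rigid}(c) applied to $c(t,1+z)$. For $u(t)=g(t)\mu(t)^{-1}$ we therefore have
\[
b(t,\lambda):=u(t)^{-1}u(\lambda t)=c(t,\lambda)\mu(\lambda)^{-1}\equiv1\pmod t.
\]
Let $0\ne a\in A$, and let $a't^n$ be the lowest term of $u(t)^{-1}(a)$. Comparing the lowest terms in $u(t)^{-1}(a)=b(t,\lambda)\big(u(\lambda t)^{-1}(a)\big)$ gives $a'=\lambda^na'$. Hence $n=0$. Thus $u^{-1}$ maps $A\otimes k[[t]]$ into itself and is injective modulo $t$. So $u^{-1}$ preserves the $t$-adic order on $A\otimes k((t))$. The same is then true of $u$, whence $u\in\cG(k[[t]])$.
\end{proof}

\section{Division algebras over \texorpdfstring{$k(x)$}{k(x)}}\label{sec:division}

\subsection{Families of elements of norm one}

Let $k$ and $\ell$ be as in Theorem~\ref{thm:counter}, and put $K=k(x)$. If $\ell\ne\operatorname{char}k$, then $k$ contains the $\ell$th roots of unity, since they generate an extension of degree less than $\ell$. Given nonzero $\alpha,\beta\in k[x]$, let $L=K[\theta]$, where
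\[
\theta^\ell=\alpha\quad\text{if }\ell\ne\operatorname{char}k,\qquad
\theta^\ell-\theta=\alpha\quad\text{if }\ell=\operatorname{char}k.
\]
Suppose that $L$ is a field, and let $\sigma$ generate its Galois group over $K$. We form the cyclic algebra
\[
\Delta=L\oplus Ly\oplus\dots\oplus Ly^{\ell-1},\qquad y^\ell=\beta,\quad yc=\sigma(c)y\quad(c\in L).
\]
It is a division algebra if and only if $\beta$ is not a value of the norm $N=N_{L/K}$, see \cite[Section 4.7]{GS}. The monomials $\theta^iy^j$, $0\le i,j<\ell$, span a $k[x]$-order $\Lambda\subset\Delta$. Expanding a cyclic bidiagonal determinant gives
\begin{equation}\label{eq:norm}
\Nrd(c-c'y)=N(c)-\beta N(c')\qquad(c,c'\in L).
\end{equation}

\begin{lemma}\label{lem:division}
For suitable $\alpha$ and $\beta$, the ring $L$ is a field and $\Delta$ is a division algebra.
\end{lemma}

\begin{proof}
Suppose that $k$ has a Galois extension $k''$ of degree divisible by $\ell$. Let $k'=k[x]/(\beta)$ be the fixed field of an element of order $\ell$. By Kummer or Artin--Schreier theory we can choose $\alpha$ so that the equation for $\theta$ defines $k''/k'$ modulo $\beta$. Then $L$ is a field in which $\beta$ is inert. The $\beta$-adic order of every nonzero norm is divisible by $\ell$, so $\beta$ is not a norm.

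Otherwise $k$ is imperfect of characteristic $\ell$. Take $\alpha=x$ and $\beta\in k\setminus k^\ell$. Then $L=k(\theta)$, and the norm $\prod_{i\in\mathbb F_\ell}c(\theta+i)$ of a nonzero rational function $c$ has its leading coefficient in $k^\ell$. Again $\beta$ is not a norm.
\end{proof}

We fix such a division algebra $\Delta$.

\begin{lemma}\label{lem:units}
There are a nonzero $f\in k[x]$, a smooth affine variety $V$ with a $k$-point $o$, and an element $\gamma\in\Lambda[1/f]\otimes\cO(V)$ with $\gamma(o)=1$ and $\Nrd\gamma=1$, such that $\gamma\notin\Delta_1\otimes\cO(V)$ for every finite-dimensional $k$-subalgebra $\Delta_1\subset\Delta$.
\end{lemma}

\begin{proof}
Let $e\ge0$ bound the degrees in $x$ of the coefficients of the form $N$ in the basis $1,\theta,\dots,\theta^{\ell-1}$. For a large integer $m$, let $L_m$ be the space of elements of $L$ whose coordinates are polynomials of degree $\le m$. Put $T=x^{m-\deg\alpha}$. We choose $c\in L_m$ and compute the differential $dN_c(h)=\Tr(hN(c)/c)$ as follows.
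\begin{itemize}
\item If $\ell\ne\operatorname{char}k$, let $c=1-T\theta$. Then $N(c)/c=\sum_{i<\ell}T^i\theta^i$. So $dN_c(1)=\ell$, and $dN_c(\theta^{\ell-i})=\ell\alpha T^i$ for $0<i<\ell$.
\item If $\ell=\operatorname{char}k$, let $c=T-\theta$. Lagrange interpolation at the conjugates of $\theta$ gives $dN_c(\theta^i)=-T^i$ for $0\le i<\ell$.
\end{itemize}
In both cases the degrees of these values start at $0$ and increase in steps of at most $m$. Hence $dN_c(L_m)$ contains polynomials of all degrees from $0$ to $\ell m-(\ell-1)\deg\alpha$.

Let $c'=x^{m+e}$ and $a=c-c'y$. For $h,h'\in L_m$ consider
\[
\Psi(h,h')=\Nrd(a+h-h'y)-\Nrd(a).
\]
Both $N(c+h)$ and $N(c)$ have degree $\le\ell m+e$. The part of $N(c'+h')-N(c')$ linear in $h'$ is $x^{(\ell-1)(m+e)}\Tr h'$, and $\Tr$ maps $L_m$ onto the polynomials of degree $\le m$. The parts of higher order in $h'$ have degree at most $(\ell-2)(m+e)+2m+e=\ell m+(\ell-1)e$. By \eqref{eq:norm}, $\Psi$ is therefore a morphism from the affine space $L_m\times L_m$ to the affine space of polynomials of degree at most
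\[
d=\ell m+(\ell-1)e+\deg\beta.
\]
The image of its differential at the origin contains $dN_c(L_m)$, as well as polynomials of all degrees from $d-m$ to $d$. For large $m$ the two ranges of degrees cover $[0,d]$, so this differential is surjective. Thus $\Psi^{-1}(0)$ is smooth at the origin $o$, of dimension $2\ell(m+1)-d-1$. For large $m$ this dimension exceeds $\ell^2$.

Let $V$ be a smooth connected affine neighborhood of $o$ in $\Psi^{-1}(0)$. Put $f=\Nrd a$ and $\gamma=(a+h-h'y)a^{-1}$. Then $\Nrd\gamma=1$, $\gamma(o)=1$, and $\gamma$ is injective on $V(\bar k)$. So $\gamma\in\Delta_1\otimes\cO(V)$ would imply $\dim_k\Delta_1>\ell^2$. On the other hand, $\Delta_1[x]$ is a domain, so $\Delta_1\otimes K$ is a division ring. Its natural map to $\Delta$ is then injective, which gives $\dim_k\Delta_1\le\ell^2$.
\end{proof}

\subsection{Rigid varieties with an action of \texorpdfstring{$\PGL_1(\Delta)$}{PGL1}}

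\begin{lemma}\label{lem:fibers}
Let $\Delta$ be a central division algebra of prime degree $\ell$ over a field $K$, and let $\Sigma$ be its Severi--Brauer variety. The following affine $K$-varieties carry a faithful action of $\PGL_1(\Delta)$:
\begin{enumerate}
\item[(i)] the normal cone $\Spec\bigoplus_{j\ge0}H^0(\Sigma,\omega_\Sigma^{-j})$, of dimension $\ell$;
\item[(ii)] the variety $\PGL_1(\Delta)$, of dimension $\ell^2-1$;
\item[(iii)] for $\ell=2$, the complement of the conic $\Sigma$ in $\PP^2_K$.
\end{enumerate}
They are rigid, and so are their products with split tori.
\end{lemma}

\begin{proof}
The actions are the natural ones. A $\Ga$-action on a product with $\Gm^j$ fixes the coordinates $t_1,\dots,t_j$ of the torus, and $\Delta$ remains a division algebra over $K(t_1,\dots,t_j)$. So it suffices to treat the three varieties themselves.

In (ii) and (iii) we have the complement of a projective hypersurface without $K$-points. A morphism from $\A^1_K$ to such a complement extends to $\PP^1_K$, since the image of $\infty$ is a $K$-point. Hence it is constant. So a $\Ga$-action fixes all $K$-points, and these are dense because $K$ is infinite.

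For (i) we use Karpenko's theorem \cite{Ka}: every rational self-map of the Severi--Brauer variety of a division algebra of prime power degree is dominant. Let $B$ be the graded ring in (i), and suppose that it is not rigid. By (A2) it has a nontrivial homogeneous action $\varphi$. Then $B^\varphi$ is graded, and the element $u$ in (A1) can be chosen homogeneous. The ring $B^\varphi$ has transcendence degree $\ell-1\ge1$, so it has nonzero elements of positive degree. Inverting its nonzero homogeneous elements gives a ring $F[b^{\pm1}]$, where $\deg b>0$ and $F\subset K(\Sigma)$ is a field of transcendence degree $\ell-2$. By (A1), the field $K(\Sigma)$ of fractions of degree zero equals $F(v)$, where $v$ is a Laurent monomial in $b$ and $u$, transcendental over $F$.

The projective variety $\Sigma$ thus has an $F(v)$-point, and hence an $F$-point. Since $F\subset K(\Sigma)$, this point defines a rational self-map of $\Sigma$ whose image has dimension $\le\ell-2<\dim\Sigma$. This contradicts Karpenko's theorem.
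\end{proof}

\section{Main results}\label{sec:main}

\subsection{Surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}(a) and (b)]
Let $(X,D)$ be a weakly minimal completion; one exists by Lemma~\ref{lem:contract}. If it is admissible, then $\Aut^\circ(Y)$ is algebraic by Proposition~\ref{prop:algebraic}. If $\Aut^\circ(Y)$ is algebraic, then $Y$ is rigid by Lemma~\ref{lem:replicas}. If $Y$ is rigid, then no twig has a component of weight $\ge0$, by Lemma~\ref{lem:zero-tip} and Proposition~\ref{prop:ruling}, so $(X,D)$ is admissible. Thus the three conditions are equivalent. The last assertion of (b) follows from Proposition~\ref{prop:inner}.
\end{proof}

For (c) we need two facts about smooth connected affine groups.
\begin{enumerate}
\item[(G1)] If a unipotent such group contains no copy of $\Ga$, then every action of a torus on it is trivial \cite[Propositions B.3.2 and B.4.4]{CGP}. Over a perfect field the group itself is trivial.
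\item[(G2)] A non-nilpotent such group contains a copy of $\Ga$ over $k_s$. Indeed, it has a noncentral cocharacter over $k_s$, and the associated unipotent subgroups are split \cite[Proposition 2.1.10]{CGP}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}(c)]
The group $G=\Aut^\circ(Y)$ contains no copy of $\Ga$. Let $G'$ be its derived group and $T$ a maximal torus. Then $\dim T\le2$, because $T$ acts faithfully on a surface.

Suppose that $G$ is solvable. Then $G'$ is unipotent, and $T$ centralizes it by (G1). So $T$ is the only maximal torus of the normal subgroup $TG'$. Hence $T$ is normal, and therefore central, in $G$. Thus $G$ is nilpotent. If $k$ is perfect, then the unipotent radical is defined over $k$ and is trivial by (G1), so $G=T$.

From now on $G$ is not solvable. It acts on an admissible completion $(X,D)$, preserving $D$ and $Z$.

\smallskip\noindent\textbf{Claim 1.} \emph{$D$ is a smooth conic without $k$-points.}

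Suppose that $X_{k_s}$ has a node $P$. Being connected, $G_{k_s}$ preserves $P$ and both components through it. The group $G(k_s)$ acts trivially on the residue field of $P$, which is purely inseparable over $k_s$, and diagonally on $\fm_P/\fm_P^2$. So it acts on each $\cO_P/\fm_P^n$ through a solvable group. For large $n$ this representation is faithful, a contradiction. Hence there is no node, and $D_{k_s}$ is irreducible by (C4).

By (G2) the surface $Y_{k_s}$ is not rigid, so its completion $X_{k_s}$ is not admissible. Therefore $D_{k_s}\cong\PP^1_F$ for a finite extension $F/k_s$. Its weight is positive. The blowups of Lemma~\ref{lem:zero-tip} turn it into a tip of weight $0$ meeting an exceptional curve $\PP^1_F$. By Proposition~\ref{prop:ruling}, $F$ embeds in $k_s(Y)$. As $Y$ is geometrically integral, $F=k_s$. So $D$ is a smooth conic. It has no $k$-point, since otherwise it would be a tip of positive weight.

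\smallskip
It follows that $X$ is smooth along $D$, and that $\cO_D(D)\cong\omega_D^{-m}$ and $D^2=2m$ for some $m>0$.

\smallskip\noindent\textbf{Claim 2.} \emph{$G$ is reductive.}

Suppose that the unipotent radical $U$ of $G_{\bar k}$ is nontrivial. Its orbits in $\hat Y_{\bar k}$ are closed and isomorphic to affine spaces. If one of them is dense, then $\hat Y_{\bar k}\cong\A^2$. In this case $X_{\bar k}$ is a smooth rational surface whose Picard group is generated by $D$. So $D^2=1$, which is impossible.

Otherwise the $U$-invariant regular functions form a $G_{\bar k}$-stable algebra of transcendence degree one. Let $H\ne1$ be the last term of the derived series of $G_{\bar k}$. Being connected and perfect, $H$ acts trivially on every reduced affine curve on which it acts. By local finiteness it thus fixes a nonconstant $U$-invariant function. It then acts trivially on the reduced fibers of this function, hence on $\hat Y_{\bar k}$. This is again a contradiction.

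\smallskip
The bundle $\omega_D^{-m}$ is naturally $\Aut(D)$-linearized. So the action of $G$ on $D$ and on $\cO_D(D)$ defines a homomorphism
\[
\rho\colon G\to\Aut(D)\times\Gm.
\]
Its scheme-theoretic kernel acts trivially on all the spaces $H^0(X,nD)/H^0(X,(n-1)D)\subset H^0(D,\cO_D(nD))$, and is therefore unipotent. By Claim 2 the kernel is finite. Hence $\rho(G')=\Aut(D)\times1$, and $G'$ has type $A_1$. The scheme-theoretic center $Z(G)$ is of multiplicative type, so $\rho$ embeds it in the centralizer $1\times\Gm$ of $\rho(G')$. Consequently $Z(G)\cap G'=1$ and $G=G'\times Z(G)$. Here $Z(G)$ is smooth and connected, so it is trivial or equal to $\Gm$. The adjoint group $G'$ equals $\PGL_1(Q)$ for a quaternion algebra $Q$. This is a division algebra because $G$ contains no copy of $\Ga$.
\end{proof}

\begin{example}
Let $C\subset\PP^2$ be the conic of a quaternion division algebra $Q$. The complement $\PP^2\setminus C$ and the affine cone over $C$ have completions with boundary $C$. There are no twigs and no nodes. So both surfaces are rigid, and all their automorphisms extend to these completions. Their groups $\Aut^\circ$ are $\PGL_1(Q)$ and $\PGL_1(Q)\times\Gm$, respectively.
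\end{example}

\begin{example}\label{exa:wound}
Let $k$ be imperfect of characteristic $p$. Fix $a\in k\setminus k^p$ and put $q=p^2$. Consider the smooth connected subgroups
\[
U=\{x^q-x=ay^q\},\qquad W=\{x^p+x=ay^p\}
\]
of $\Ga^2$. Comparing leading coefficients shows that they admit no nonconstant morphism from $\A^1$ over $k_s$. A direct computation shows that Gabber's pairing (cf.\ \cite[Appendix B]{CGP})
\[
b\big((x,y),(x',y')\big)=(xx'^p-x^px',\;xy'^p-x'y^p)
\]
is a bi-additive morphism $U\times U\to W$.

Put $m_i=ip+1$. The equations $x_i^q-x_i=as^{qm_i}$, $1\le i\le n$, define a finite \'etale cover of the $s$-line. Let $B$ be its connected component through the origin, and let $c_i=(x_i,s^{m_i})\colon B\to U$. The smooth surface $Y=B\times W$ admits no nonconstant morphism from $\A^1$ over $k_s$, so it is rigid. The group $U^n$ acts on it by
\[
(u_1,\dots,u_n)\cdot(z,w)=\Big(z,\;w+\sum_i b(u_i,c_i(z))\Big).
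\]
At a place over $s=\infty$ the $2n$ functions $x_i,x_i^p$ have poles of distinct orders. So they are linearly independent, and the action has a finite kernel. Thus $\Aut^\circ(Y)$ is an algebraic group of dimension $\ge n$.
\end{example}

\subsection{The valuative criterion}

\begin{proof}[Proof of Theorem~\ref{thm:loops}]
(a) One implication is Proposition~\ref{prop:decomposition}. Conversely, let $\varphi$ be a $\Ga$-action, and suppose that $\varphi(1/t)=u(t)\mu(t)$. Then
\[
\varphi\big((\lambda^{-1}-1)/t\big)=u(\lambda t)\mu(\lambda)u(t)^{-1}
\]
has no pole in $t$. So $\varphi$ is trivial.

(b) Any two $\Gm$-actions $\mu,\nu$ commute, by Lemma~\ref{lem:rigid}(c) applied to $\nu(1+z)$; cf.\ \cite[Theorem 2.1]{AG}. Finitely many of them generate a split torus acting faithfully, whose rank is at most $\dim Y$. Such a torus $S$ of maximal rank contains them all. Let $A=\bigoplus_\chi A_\chi$ be its weight decomposition.

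Let $g$ be a family over a curve $V$ whose regular projective model $\bar V$ has only $k$-rational points at infinity. We adapt the tensor argument of \cite[Section 3]{Pe}. Expanding $g$ at $o$ and using Lemma~\ref{lem:rigid}(c), we see that $g$ preserves each $A_\chi\otimes\cO(V)$. For nonzero $a,b\in A_\chi$ consider
\[
g(a)\otimes_{\cO(V)}g^{-1}(b)\in A\otimes A\otimes\cO(V).
\]
The completed local ring at a point at infinity is $k[[t]]$, and there $g=u(t)\mu(t)$ by (a). The factor $\mu(t)$ acts on $A_\chi$ by a power of $t$. So our tensor equals $u(a)\otimes u^{-1}(b)$ and has no pole. It is thus regular on $\bar V$, and so equals its value $a\otimes b$ at $o$.

It follows that $g$ acts on $A_\chi$ as multiplication by a unit $c_\chi\in\cO(V)$. Since $A$ is a domain, $c_{\chi+\chi'}=c_\chi c_{\chi'}$. The occurring weights generate the character group of $S$, so $g\in S(\cO(V))$.
\end{proof}

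\begin{proof}[Proof of Corollary~\ref{cor:compact}]
A nontrivial action of $\Ga$ or $\Gm$ is a nonconstant morphism to some $\cG_d$, and so is unbounded on $k$-points. If there is no such action, then $\cG_d(k((t)))=\cG_d(k[[t]])$ by Theorem~\ref{thm:loops}(a). The same equality holds for each closed subscheme $W\subset\cG_d$.

We show by Noetherian induction that $W(k)$ is compact. We may assume that $W$ is integral. Let $\pi\colon W'\to W$ be a projective resolution, and let $\overline{W'}$ be a smooth projective compactification of $W'$. A $k$-point of $\overline{W'}\setminus W'$ would be the center of a $k[[t]]$-arc with generic point in $W'$. This is excluded by the above equality and the properness of $\pi$. So $W'(k)=\overline{W'}(k)$ is compact. Finally, $W(k)$ is the union of $\pi(W'(k))$ and the set of $k$-points of a proper closed subscheme.
\end{proof}

\subsection{Counterexamples}

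\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $K=k(x)$, and let $\Delta$, $\Lambda$, $f$, $V$ and $\gamma$ be as in Lemma~\ref{lem:units}. By Lemma~\ref{lem:fibers} there is a rigid normal affine $K$-variety $\Spec B$ of dimension $n-1$ with a faithful action of $\Gamma=\PGL_1(\Delta)$. It can be taken smooth and rational if $\ell=2$ or $n\ge\ell^2$.

Choose a finite-dimensional $\Gamma$-submodule that generates $B$, with a $K$-basis $a_1,\dots,a_r$. Since $\Gamma$ has no nontrivial characters, we obtain a closed embedding $\pi\colon\Gamma\hookrightarrow\SL_r$. The entries of $\pi$ are quotients of forms on $\Delta$ by powers of $\Nrd$. Replace $f$ by a nonzero multiple of $xf$ such that these forms have coefficients in $k[x,1/f]$ with respect to the basis of $\Lambda$. Put
\[
A=k[x,1/f][a_1,\dots,a_r]\subset B,\qquad Y=\Spec A.
\]
Then $Y$ is a $k$-variety of dimension $n$ with generic fiber $\Spec B$ over the $x$-line. After enlarging $f$ it is normal, and it is smooth and rational if $\Spec B$ is. A $\Ga$-action on $Y$ fixes the unit $x$, so it extends to a $K$-linear action on $B$. Hence $Y$ is rigid.

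Suppose that $\Aut^\circ(Y)$ is algebraic. For each $j\ge1$ the element
\[
\gamma_j=\gamma(v_1)\cdots\gamma(v_j)\in\Lambda[1/f]\otimes\cO(V^j)
\]
has reduced norm one and defines a family of automorphisms of $Y$ with base $V^j$. By Lemma~\ref{lem:bounded}, the $a_i$ lie in a finite-dimensional stable subspace. So the entries of $\pi(\gamma_j)$ lie in $M\otimes\cO(V^j)$, where $M\subset K$ is a finite-dimensional $k$-subspace independent of $j$.

Let $z$ be one of the coordinates on $\Delta$. The function $z^\ell/\Nrd$ is regular on $\Gamma$, so it is a polynomial over $K$ in the entries of $\pi$. Hence the pole orders of $z(\gamma_j)^\ell$, at the zeros of $f$ and at $x=\infty$, are bounded independently of $j$. The same is then true for $z(\gamma_j)$. Thus $\gamma_j\in M'\otimes\cO(V^j)$ for a fixed finite-dimensional $k$-subspace $M'\subset\Delta$.

Write $\gamma=\sum_\nu b_\nu\otimes\phi_\nu$ with linearly independent $\phi_\nu\in\cO(V)$. The functions $\phi_{\nu_1}\otimes\dots\otimes\phi_{\nu_j}$ are linearly independent as well, so all products $b_{\nu_1}\cdots b_{\nu_j}$ lie in $M'$. Therefore the $b_\nu$ generate a finite-dimensional $k$-subalgebra of $\Delta$. This contradicts Lemma~\ref{lem:units}.
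\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
(a) Let $k$ be algebraically closed, $Y$ rigid, and $g$ a family with base $(V,o)$. Any point $v\in V(k)$ is joined to $o$ by an irreducible curve. Theorem~\ref{thm:loops}(b), applied to the normalization of this curve, gives $g(v)\in S(k)$. Since $V$ is reduced, $g\in S(\cO(V))$. So $\Aut^\circ(Y)=S$. The converse follows from Theorem~\ref{thm:counter}.

(b) For a curve, every family preserves the order of pole at each place at infinity, so Lemma~\ref{lem:bounded} applies. The case $n=2$ is Theorem~\ref{thm:surfaces}(a). For $n\ge3$ use Theorem~\ref{thm:counter} with $\ell=2$.
\end{proof}

\end{document}
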